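\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{taketa}{Taketa's~Inequality}
\newtheorem*{thompson}{Thompson's~Theorem}
\numberwithin{equation}{section}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\gdl}{\operatorname{gdl}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bE}{{\mathbf{E}}}
\newcommand{\bF}{{\mathbf{F}}}
\newcommand{\bO}{{\mathbf{O}}}
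\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\Al}{\textup{\textsf{A}}}
\newcommand{\Sy}{\textup{\textsf{S}}}

\begin{document}

\title{Characters of $p'$-degree and Taketa's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taketa's inequality bounds the derived length of a monomial group by
the number of its irreducible character degrees. We prove a local
version for all finite groups. If $G$ has $k$ irreducible character
degrees not divisible by $p$ and $P$ is a Sylow $p$-subgroup, then
$\bN_G(P)/P$ has a normal series of length $O(k)$ whose factors are
abelian or direct products of simple groups. The implied constant is
absolute. We also show that linear growth is best possible, in
contrast with the logarithmic bound conjectured for the full set of
degrees: for all $p$ and $k$ there is such a group $G$ in which
$\bN_G(P)/P$ has derived length exactly $k$.
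\end{abstract}

\maketitle

\section{Introduction}

Let $\cd(G)$ be the set of degrees of the irreducible characters of a
finite group $G$, and let $\cd_{p'}(G)$ consist of those degrees that
are not divisible by the prime $p$. Two classical results show that
the sizes of these sets restrict the structure of $G$, see
\cite{Taketa,Thompson} or \cite[Theorem~5.12 and
Corollary~12.2]{Isaacs-book}.

\begin{taketa}
If $G$ is monomial then $G$ is solvable, and its derived length
satisfies $\dl(G)\leq|\cd(G)|$.
\end{taketa}

\begin{thompson}
If $|\cd_{p'}(G)|=1$ then $G$ has a normal $p$-complement.
\end{thompson}

In the situation of Thompson's theorem, the Glauberman correspondence
shows in addition that $\bN_G(P)/P$ is abelian for $P\in\Syl_p(G)$.
The purpose of this paper is to show that this is the first case of a
Taketa inequality for Sylow normalizers, valid in every finite group.

Since $\bN_G(P)$ need not be solvable, we use the \emph{generalized
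derived length} $\gdl(X)$ of a finite group $X$. This is the least
length of a normal series of $X$ in which each factor is a direct
product of an abelian group and nonabelian simple groups. It equals
$\dl(X)$ when $X$ is solvable.

\begin{theorem}\label{main-1}
There is an absolute constant $c$ such that, for every finite group
$G$, every prime $p$ and every $P\in\Syl_p(G)$,
\[
\gdl(\bN_G(P)/P)\leq c\,|\cd_{p'}(G)|.
\]
\end{theorem}

When $G$ is solvable and $p\nmid|G|$, this is the linear bound for
$\dl(G)$ proved by Isaacs \cite{Isaacs-dl} with $c=3$ and by Gluck
\cite{Gluck} with $c=2$; Isaacs and Seitz conjectured that $c=1$ is
admissible there. Our constant is effective but much larger, and we
have not computed it.

For solvable groups the true bound for $\dl(G)$ is expected to be
logarithmic in $|\cd(G)|$, see \cite[\S4]{Moreto}, and Keller
\cite{Keller} has proved such a bound for $\dl(G/\bF(G))$. One might
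therefore expect that Theorem~\ref{main-1} also holds with a
logarithm. Our second result shows that it does not, for any prime.

\begin{theorem}\label{main-2}
Let $p$ be a prime.
\begin{enumerate}
\item[(i)] If $G$ has a nilpotent normal $p$-complement and
$P\in\Syl_p(G)$, then $\dl(\bN_G(P)/P)\leq|\cd_{p'}(G)|$.
\item[(ii)] For every $d\geq1$ there is such a group $G$, with $P$
abelian, for which
\[
\dl(\bN_G(P)/P)=|\cd_{p'}(G)|=d.
\]
\item[(iii)] There are such groups $G$ with $|\cd_{p'}(G)|=2$ and with
$|\cd(\bN_G(P)/P)|$ arbitrarily large.
\end{enumerate}
\end{theorem}

\noindent We do not control the degrees divisible by $p$ in these
examples, so they do not decide the logarithmic conjecture for
$\cd(G)$ itself.

By the McKay conjecture, now a theorem of Cabanes and Sp\"ath
\cite{Cabanes-Spaeth}, the groups $G$ and $\bN_G(P)$ have equally many
irreducible characters of $p'$-degree. Part (iii) shows that nothing
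similar is true for the number of \emph{degrees}. In particular,
Theorem~\ref{main-1} cannot be obtained by passing the hypothesis to
$\bN_G(P)$ and quoting the known bounds. Our proof does not use the
McKay conjecture.

Earlier extensions of Thompson's theorem concern the normal structure
of $G$. Hung \cite{Hung} obtained $p$-nilpotency and solvability from
bounds on the average $p'$-degree. Giannelli, Rizo and Schaeffer Fry
\cite{GRS} proved that $G$ is solvable of $p$-length at most $2$ when
$p\geq5$ and $|\cd_{p'}(G)|=2$, and Grittini \cite{Grittini} bounded
the $p$-length of a $p$-solvable group in terms of the number of
$p'$-degrees. The cases of one and two $p'$-degrees in the principal
block are treated in \cite{Isaacs-Smith} and \cite{GRSS}.
Theorem~\ref{main-1} also has a version for that block.

\begin{theorem}\label{main-3}
There is an absolute constant $c'$ with the following property. If
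$P\in\Syl_p(G)$ and the irreducible characters of $p'$-degree in the
principal $p$-block of $G$ have exactly $k$ different degrees, then
$\gdl(\bN_G(P)/P\bC_G(P))\leq c'k$.
\end{theorem}

We record two special cases of Theorem~\ref{main-1}.

\begin{corollary}
Let $c$ be as in Theorem~\ref{main-1}.
\begin{enumerate}
\item[(i)] If a finite group $G$ has $k$ odd irreducible character
degrees and $P\in\Syl_2(G)$, then $\dl(\bN_G(P)/P')\leq ck+1$.
\item[(ii)] If a $p$-group $P$ acts on a $p'$-group $K$ and the
$P$-invariant irreducible characters of $K$ have $k$ different
degrees, then $\gdl(\bC_K(P))\leq ck$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) the group $\bN_G(P)/P$ has odd order and so is solvable. For
(ii), take $G=K\rtimes P$.
\end{proof}

Taketa's argument writes a character as $\lambda^G$, with $\lambda$ a
linear character of a subgroup $H$, and finds characters of smaller
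degree inside $(1_H)^G$. Isaacs \cite{Isaacs-dl} extended it to
solvable groups by a separate analysis of primitive characters. We
follow this outline, but we need a link between the characters of
$\bN_G(P)/P$ and those of $G$ that is compatible with induction. Such
a link is provided by the irreducible constituents of Green
correspondents. The primitive case then becomes a question about
permutation groups, and it is only here that the classification of
finite simple groups is used. For Theorem~\ref{main-2}, we enlarge a
$q$-group $C$ by groups of polynomial maps, in the spirit of
\cite{Lazard,Leibman}. This is done so that $C$ remains the group of
fixed points of a $p$-group, while the degree of each character is
multiplied by a factor that we can adjust.

Sections~\ref{section-linear} and \ref{section-sylow} contain the
group theory needed for the primitive case, and
Section~\ref{section-green} contains the Clifford theory of Green
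correspondents. Theorems~\ref{main-1}, \ref{main-2}(i) and
\ref{main-3} are proved in Section~\ref{section-upper}. The examples
are constructed in Section~\ref{section-examples}.

\section{Linear groups and permutation groups}\label{section-linear}

All groups are finite, apart from the algebraic groups in
Section~\ref{section-sylow}. Our notation for characters is that of
\cite{Isaacs-book}, and $X_\theta$ is the stabilizer of $\theta$ in
$X$. We write $\bF(X)$, $\bE(X)$ and $\bF^*(X)$ for the Fitting
subgroup, the product of the components, and the generalized Fitting
subgroup. Logarithms are to base $2$. We use the consequence of the
classification that $\Out(S)$ is solvable of derived length at most
$3$ for every nonabelian simple group $S$, see \cite{GLS}.

The class of direct products of an abelian group and nonabelian simple
groups is closed under normal subgroups, quotients and subdirect
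products. Put $X^{[0]}:=X$, and let $X^{[i+1]}$ be the smallest normal
subgroup of $X^{[i]}$ with quotient in this class. Then $\gdl(X)$ is
the least $i$ with $X^{[i]}=1$. For $Y\unlhd X$ we have
\[
Y^{[i]}\leq X^{[i]},\quad (X/Y)^{[i]}=X^{[i]}Y/Y,\quad
\gdl(X)\leq\gdl(Y)+\gdl(X/Y).
\]
The generalized derived length of a subdirect product is the largest
of those of its factors.

Let us say that $X$ has \emph{type $(a,m)$} if $X$ acts on a set of at
most $m$ points, possibly empty, with a kernel $Y$ satisfying
$\gdl(Y)\leq a$.

\begin{lemma}\label{lemma-blocks}
Suppose that $X$ acts faithfully on a disjoint union of $t$ sets, or
on a direct sum of $t$ vector spaces, and permutes these $t$ blocks
transitively. Let $T$ be the group induced on one block by its
stabilizer $H$. If $T$ has type $(a,m)$ with $m\geq1$, then $X$ has
type $(a,tm)$.
\end{lemma}

\begin{proof}
Choose a nonempty $T$-set of size at most $m$ whose kernel $Y_T$
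satisfies $\gdl(Y_T)\leq a$, and induce it from $H$ to $X$. The kernel
$Y$ of the induced action stabilizes every block, and acts on it as a
group isomorphic to a normal subgroup of $Y_T$. Hence
$\gdl(Y)\leq a$.
\end{proof}

We call a group $T$ \emph{reduced} if all its abelian normal subgroups
are central. In that case $F:=\bF(T)$ has class at most $2$, since for
class $s\geq3$ the subgroup $\gamma_{s-1}(F)$ would be abelian and
noncentral. If $T$ has $r$ components, we put
\[
w(T):=2^r\,|F:\bZ(F)|^{1/2}.
\]

\begin{lemma}\label{lemma-degree}
Let $T$ be reduced and let $V$ be a faithful irreducible $T$-module
over an algebraically closed field. Suppose that some irreducible
$\bF^*(T)$-submodule of $V$ is nontrivial on every component. Then
$w(T)\leq\dim V$.
\end{lemma}

\begin{proof}
The submodule is a tensor product of irreducible modules for
$F=\bF(T)$ and for the components, and the latter have dimension at
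least $2$. The characteristic does not divide $|F|$, the group $F$ has
class at most $2$, and $\bZ(F)$ acts faithfully by scalars. Hence the
factor belonging to $F$ has dimension $|F:\bZ(F)|^{1/2}$.
\end{proof}

\begin{lemma}\label{lemma-linear}
Every irreducible linear group of degree $n$ over a finite field has
type $(12,5n)$. Every reduced group $T$ has type $(18,10\log w(T))$.
\end{lemma}

\begin{proof}
Let $T$ be reduced, and write $F=\bF(T)$, $E=\bE(T)$ and $w=w(T)$. Let
$V_1,\dots,V_s$ be the factors of a $T$-chief series between $\bZ(F)$
and $F$, and let $n_i$ be the dimension of $V_i$ over its prime field.
Then
\begin{equation}\label{eq-dimensions}
r+\textstyle\sum_i n_i\leq2\log w\quad\text{and}\quad
r+\sum_i|V_i|\leq w^2.
\end{equation}
Let $Y$ consist of the elements that centralize every $V_i$ and
normalize every component. It contains $E$, so the bound on outer
automorphism groups gives $\gdl(Y/C)\leq4$, where $C:=\bC_Y(E)$. As
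$C$ centralizes the factors of a normal series of $F$, the group
$C/\bC_C(F)$ is nilpotent. Also
$\bC_C(F)\leq\bC_T(\bF^*(T))\leq\bZ(T)$. Hence $C$ is nilpotent, so
$C\leq F$ and $\gdl(Y)\leq6$. By \eqref{eq-dimensions}, $T$ has type
$(6,w^2)$.

Next let $X$ be irreducible of degree $n$ over a finite field. Over
the algebraic closure the module is a sum of Galois conjugate
irreducible modules, each of them faithful. Write one of these as
induced from a primitive module for a subgroup of index $t$. The
resulting primitive linear group is reduced, and its generalized
Fitting subgroup acts homogeneously, so its invariant $w$ is at most
$n/t$ by Lemma~\ref{lemma-degree}. By Lemma~\ref{lemma-blocks}, $X$
has type $(6,n^2)$.

Now $T/Y$ is a subdirect product of a subgroup of $\Sy_r$ and of
irreducible subgroups of the groups $\GL(V_i)$. It follows that $T$
has type $(12,r+\sum n_i^2)$, and
$r+\sum n_i^2\leq4(\log w)^2\leq5w$. Repeating the previous paragraph
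with this better estimate, we find that $X$ has type $(12,5n)$.
Therefore $T$ has type $(18,r+5\sum n_i)$, and \eqref{eq-dimensions}
finishes the proof.
\end{proof}

\begin{proposition}\label{prop-reduced}
There is an absolute constant $c_1$ such that every reduced group $T$
has type $(c_1,\log w(T))$.
\end{proposition}

\begin{proof}
It is enough to find an absolute constant $a$ such that every
permutation group of degree $m$ has type $(a,m/2)$. Indeed, applying
this four times to the action given by Lemma~\ref{lemma-linear} shows
that $c_1=18+4a$ will do. By considering the nontrivial orbits
separately, and applying Lemma~\ref{lemma-blocks} to a system of
minimal nontrivial blocks, we reduce to a primitive group $X$ of
degree $m\geq2$.

The finitely many groups with $m<64$ have type $(a,1)$ if $a$ is large
enough, so let $m\geq64$. If $X$ has an abelian minimal normal
subgroup $V$, then $X/V$ is an irreducible linear group of degree at
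most $\log m$. Thus $X$ has type $(13,5\log m)$, and $5\log m\leq m/2$.
Otherwise $\bF(X)=1$, and the action on the $r$ components shows that
$X$ has type $(4,r)$. Since $4^r$ divides $m!$, we have $r\leq m/2$.
\end{proof}

\section{Bounding the length of Sylow normalizers}\label{section-sylow}

The generalized derived length of a subgroup can be much larger than
that of the group. We first show that this does not happen for
$\bN_G(P)/P$.

\begin{lemma}\label{lemma-layers}
There is an absolute constant $b_0\geq1$ such that the following hold.
\begin{enumerate}
\item[(i)] If a $p$-group $R$ acts on a $p'$-group $Z$, then
$\gdl(\bC_Z(R))\leq b_0\gdl(Z)$.
\item[(ii)] Let $Y\unlhd X$, $P\in\Syl_p(X)$ and $b\geq1$. Suppose
that $\gdl(\bN_S(Q)/Q)\leq b$ for every nonabelian composition factor
$S$ of $Y$ and $Q\in\Syl_p(S)$. Then
$\gdl(\bN_Y(P)P/P)\leq b_0b\gdl(Y)$.
\end{enumerate}
\end{lemma}

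\begin{proof}
(i) Fixed points of a coprime action map onto fixed points in
quotients, so we may assume that $\gdl(Z)=1$. Then $\bC_Z(R)$ is a
direct product of an abelian group and of groups $\bC_S(\bN_R(S))$
with $S$ a nonabelian simple $p'$-group. If $\bN_R(S)$ acts
nontrivially, then $S$ is of Lie type and $\bN_R(S)$ induces a
conjugate of a group of field automorphisms. The centralizer then has
a normal subgroup, with abelian quotient, that is a group of the same
Lie type over a subfield, see \cite[Theorem~7.1.2 and
Proposition~4.9.1]{GLS}. These subfield groups are simple with
finitely many exceptions, and (i) follows.

(ii) Let $L\leq Y$ be normal in $X$, and use bars for images modulo
$L$. By the Frattini argument, $\bN_Y(P)P/P$ maps onto
$\bN_{\bar Y}(\bar P)\bar P/\bar P$ with kernel $\bN_L(P)P/P$. So we
may assume that $\gdl(Y)=1$. Put $Q=P\cap Y$ and $Z=\bN_Y(Q)/Q$. Then
$Z$ is a $p'$-group with $\gdl(Z)\leq b$, and $\bN_Y(P)/Q=\bC_Z(P)$.
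Now apply (i).
\end{proof}

\begin{proposition}\label{prop-normalizer}
There is an absolute constant $c_2$ such that
\[
\gdl(\bN_Y(P)P/P)\leq c_2\gdl(Y)
\]
whenever $Y\unlhd X$ and $P\in\Syl_p(X)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma-layers}(ii), we need an absolute bound for
$\gdl(\bN_S(Q)/Q)$, where $S$ is nonabelian simple and
$Q\in\Syl_p(S)$. We may ignore finitely many groups $S$, and assume
that $Q\neq1$. If $p=2$, the list of Sylow normalizers in
\cite{Kondratev} shows that $\bN_S(Q)/Q$ is metabelian. So let $p$ be
odd.

If $S=\Al_n$ and $n=\sum a_ip^i$ is the expansion in base $p$, then
$\bN_S(Q)/Q$ is normal in
$\bN_{\Sy_n}(Q)/Q\cong\prod_i(C_{p-1})^i\wr\Sy_{a_i}$, and so has
generalized derived length at most $4$. If $S$ is of Lie type in
characteristic $p$, then $\bN_S(Q)/Q$ is abelian. If $S$ comes from a
simple algebraic group of rank at most $8$, then $S$ is a linear group
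of degree at most $248$ over a finite field. Every subgroup of $S$
then has a unipotent normal subgroup whose quotient is a subdirect
product of irreducible groups of degree at most $248$, so its
generalized derived length is bounded by Lemma~\ref{lemma-linear}.

It remains to consider $S=\mathcal G^F/\bZ(\mathcal G^F)$, where
$\mathcal G$ is simply connected of classical type and rank greater
than $8$, defined over $\FF_q$ with Frobenius map $F$, and $p\nmid q$.
Let $e$ be the order of $q$ modulo $p$. By \cite[Theorem~5.14]{Malle},
the normalizer of a Sylow $p$-subgroup of $\mathcal G^F$ is contained
in $X_0:=\bN_{\mathcal G^F}(\mathcal S)$ for some Sylow $e$-torus
$\mathcal S$. (For odd $p$ the exceptions to that theorem have rank
$2$.) Let $\mathcal L=\bC_{\mathcal G}(\mathcal S)$. These Levi
subgroups and their relative Weyl groups are described in
\cite[\S3]{BMM}. The group $X_0/\mathcal L^F$ is an extension of an
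abelian group by a symmetric group, and
$\mathcal L^F/[\mathcal L,\mathcal L]^F$ is abelian. The group
$[\mathcal L,\mathcal L]^F$ is a direct product of groups of classical
type, which are quasisimple with finitely many exceptions. Its order
polynomial is not divisible by the cyclotomic polynomial $\Phi_e$. Up
to a power of $x$ it is a product of polynomials $x^j\pm1$, and $p$
divides $q^j\pm1$ only if $\Phi_e$ divides $x^j\pm1$. Hence
$[\mathcal L,\mathcal L]^F$ is a $p'$-group.

Thus $\gdl(X_0)$ is bounded, and each nonabelian composition factor of
$X_0$ is alternating or a $p'$-group. Lemma~\ref{lemma-layers}(ii),
with $X=Y=X_0$ and $b=4$, gives the required bound.
\end{proof}

The next result says that a Sylow normalizer in a permutation group is
detected, up to bounded length, by subgroups of at most exponential
index.

\begin{proposition}\label{prop-detect}
Let $X\leq\Sy_m$, $P\in\Syl_p(X)$ and $D\unlhd\bN_X(P)$. Suppose that
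$D\leq H$ whenever $P\leq H\leq X$ and $|X:H|\leq2^m$. Then
$\gdl(DP/P)\leq c_2+3$.
\end{proposition}

\begin{proof}
We may replace $D$ by $DP$ and write $D=P\rtimes K$. By hypothesis, in
any action of $X$ on at most $2^m$ points, $D$ fixes all points fixed
by $P$. Applying this to the subsets of $\{1,\dots,m\}$, we see that
$D$ stabilizes every $P$-orbit. The centralizer of a transitive
$p$-group in the symmetric group is a $p$-group, so $\bC_K(P)=1$.
Hence $K$ acts faithfully on $P/P'$.

Take a chief series $(X_i)$ of $X$, and put $P_i=P\cap X_i$ and
$W_i=P_i/P_{i-1}[P_i,P]$. The group $P/P'$ has a series whose factors
are quotients of the $W_i$. By coprime action, $D/P\cong K$ acts
faithfully on $\prod_iW_i$. It therefore suffices to bound the
generalized derived length of the group induced by $D$ on a single
$W_i$. We now work modulo $X_{i-1}$, keeping the notation, so that
$B:=X_i$ is a minimal normal subgroup and $W_i=Q/[Q,P]$ with
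$Q=P\cap B$.

Suppose that $B$ is abelian. We may assume that it is a $p$-group, and
then $|B|\leq(m!)_p\leq2^m$. So $D$ fixes every $P$-invariant linear
character of $B$, and hence centralizes $W_i$.

Now let $B$ be a product of $r$ nonabelian simple groups. As $2^r$
divides $m!$, we have $r\leq m$, and so $D$ stabilizes every $P$-orbit
on the simple factors. The group $W_i$ has one direct factor for each
such orbit. The factor belonging to the orbit of $S$ is the image of
$Q\cap S$, and $D=P\bN_D(S)$. Let $R\leq D_1\leq N_1$ be the groups of
automorphisms of $S$ induced by its normalizers in $P$, $D$ and
$\bN_X(P)$. Then $R$ and $D_1$ are normal in $N_1$, and $D$ acts on
our direct factor through a quotient of $D_1/R$. So it is enough to
show that $\gdl(N_1/R)\leq c_2+3$.

Identify $S$ with its group of inner automorphisms, so that
$R\cap S=Q\cap S$. We claim that $N_1\cap S=\bN_S(R)$. One inclusion
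is clear. Conversely, let $s\in\bN_S(R)$. Then $s$ normalizes
$Q\cap S$ and is fixed by $\bN_P(S)$ modulo $Q\cap S$. Let $t$ run
over a right transversal of $\bN_P(S)$ in $P$ that contains $1$. The
element $\prod_ts^t$ lies in $\bN_B(Q)$ and is fixed by $P$ modulo
$Q$, so it normalizes $P$. It acts on $S$ as $s$ does, which proves
the claim.

Since $R\in\Syl_p(SR)$, Proposition~\ref{prop-normalizer} gives
$\gdl((N_1\cap S)R/R)\leq c_2$. Finally, $N_1/(N_1\cap S)$ embeds in
$\Out(S)$.
\end{proof}

\section{Characters of Green correspondents}\label{section-green}

In this section and the next, $P\in\Syl_p(G)$ and $N=\bN_G(P)$.
Lattices are taken over a sufficiently large complete discrete
valuation ring of characteristic $0$ with algebraically closed residue
field of characteristic $p$. A \emph{constituent} of a lattice is an
irreducible constituent of its ordinary character.

We recall the standard facts about $p$-permutation lattices, that is,
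direct summands of permutation lattices, from \cite{Broue}. Such a
lattice $V$ has a $P$-stable basis, and the basis elements fixed by
$P$ give a basis of the Brauer quotient $V(P)$. In particular, the
rank of $V$ is congruent to $\dim V(P)$ modulo $p$. As $V(P)$ is a
module for the $p'$-group $N/P$, we identify it with an ordinary
character. For each $\xi\in\Irr(N/P)$ there is a unique indecomposable
$p$-permutation lattice $U(G,\xi)$ with Brauer quotient $\xi$, the
Green correspondent of $\xi$. All other indecomposable $p$-permutation
lattices have zero Brauer quotient at $P$. Thus the multiplicity of
$U(G,\xi)$ as a summand of $V$ is that of $\xi$ in $V(P)$, and the
$U(G,\xi)$ are exactly the indecomposable $p$-permutation lattices of
$p'$-rank.

If $P\leq H\leq G$, then $N$ is transitive on the cosets of $H$ fixed
by $P$, by Sylow's theorem. Hence, for a $p$-permutation lattice $V$
of $H$, the Brauer quotient $V^G(P)$ is induced from $V(P)$. It
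follows that
\begin{equation}\label{eq-summand}
U(G,\xi)\text{ is a summand of }U(H,\eta)^G
\end{equation}
whenever $\xi$ lies over $\eta\in\Irr(\bN_H(P)/P)$. In particular,
$U(G,\xi)$ is a summand of the permutation lattice on the cosets of
$P$, and so $\bO_p(G)$ acts trivially on it.

\begin{lemma}\label{lemma-trivial}
Let $N\leq M\leq G$, $A\unlhd G$ and $\xi\in\Irr(N/P)$. If $A\cap M$
acts trivially on $U(M,\xi)$, then $A$ acts trivially on $U(G,\xi)$.
\end{lemma}

\begin{proof}
Extend $U(M,\xi)$ to $AM$ by letting $A$ act trivially. The extension
is $U(AM,\xi)$, and $A$ acts trivially on $U(AM,\xi)^G$. Now use
\eqref{eq-summand}.
\end{proof}

\begin{proposition}\label{prop-clifford}
Let $\xi\in\Irr(N/P)$, and let $\chi$ be a constituent of
$U=U(G,\xi)$. Then $\Ker(\chi)$ acts trivially on $U$. If $\chi$ is
faithful, then one of the following holds.
\begin{enumerate}
\item[(i)] We have $\chi=\psi^G$, where $P\leq H<G$ and $\psi$ is a
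constituent of $U(H,\eta)$ for some $\eta\in\Irr(\bN_H(P)/P)$ lying
under $\xi$.
\item[(ii)] $G$ is reduced and $w(G)\leq\chi(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply the following construction to three choices of $L\unlhd G$.
Put
\[
Q=P\cap L,\quad M=\bN_G(Q),\quad K=\bN_L(Q),\quad W=U(M,\xi),
\]
noting that $N\leq M$. The group $Q$ acts trivially on $W$, and $K/Q$
is a normal $p'$-subgroup of $M/Q$. So $W$ is the direct sum of its
$K$-isotypic components, and $M$ permutes these transitively because
$W$ is indecomposable. Since $W$ has $p'$-rank, $P$ stabilizes one of
them, say $W_\tau$ with $\tau\in\Irr(K)$. Then $W=(W_\tau)^M$, and
$W_\tau$ is an indecomposable $p$-permutation lattice of $p'$-rank for
$M_\tau$. Hence $W_\tau=U(M_\tau,\zeta)$ for some $\zeta$ with
$\zeta^N=\xi$.

First take $L=\Ker(\chi)$. By \eqref{eq-summand}, $\chi$ is a
constituent of $(W_\tau)^G$, so $\chi$ lies over $\tau$. Thus
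$\tau=1_K$, and $L$ acts trivially on $U$ by
Lemma~\ref{lemma-trivial}.

From now on assume that $\chi$ is faithful and that (i) fails. Then
$\bO_p(G)=1$. If $L$ is an abelian normal subgroup, then $Q=1$, $M=G$
and $W=U$. By the Clifford correspondence, $\chi$ is induced from a
constituent of $W_\tau$. Therefore $G_\tau=G$ and $L$ is central. This
shows that $G$ is reduced.

Finally take $L=\bE(G)=S_1\cdots S_r$, where the $S_i$ are the
components. Then $K=K_1\cdots K_r$ with $K_i=\bN_{S_i}(Q\cap S_i)$.
Let $\Delta$ be the set of those $S_i$ for which
$K_i\not\leq\Ker(\tau)$, and let $H$ be the stabilizer of $\Delta$ in
$G$. Then $LM_\tau\leq H$. The character $\eta=\zeta^{\bN_H(P)}$ is
irreducible, since $\eta^N=\xi$. Similarly $(W_\tau)^{M\cap H}$ is
indecomposable, and so equals $U(M\cap H,\eta)$. Let $A\unlhd H$ be
the product of the components outside $\Delta$. The group $A\cap M$ is
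the product of the corresponding $K_i$, and so acts trivially on
$(W_\tau)^{M\cap H}$. By Lemma~\ref{lemma-trivial}, $A$ acts trivially
on $U(H,\eta)$.

Let $\psi$ be any constituent of $U(H,\eta)$. It is a constituent of
$(W_\tau)^H$, so there is $\theta\in\Irr(L)$ lying under $\psi$ and
over $\tau$. The components on which $\theta$ is nontrivial are
precisely the members of $\Delta$. Hence $G_\theta\leq H$, and
$\psi^G$ is irreducible. By \eqref{eq-summand} we have $\chi=\psi^G$
for one such $\psi$. As (i) fails, $H=G$, and so
$A\leq\Ker(\chi)=1$. Thus $\theta$ is nontrivial on every component,
and Lemma~\ref{lemma-degree} gives $w(G)\leq\chi(1)$.
\end{proof}

\section{Characters of $p'$-degree and Sylow
normalizers}\label{section-upper}

We take $c_1$ and $c_2$ to be integers and put $c:=c_1c_2+c_2+3$. The
next proposition plays the role that monomiality has in Taketa's
argument.

\begin{proposition}\label{prop-key}
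Let $D\unlhd N$ and $\xi\in\Irr(N/P)$, and let $\chi$ be a constituent
of $U(G,\xi)$. Suppose that $D\leq H$ whenever $P\leq H\leq G$ and
$|G:H|\leq\chi(1)$. Then $D^{[c]}\leq\Ker(\xi)$. If $G$ has a
nilpotent normal $p$-complement, then $D^{[1]}\leq\Ker(\xi)$.
\end{proposition}

\begin{proof}
We prove both assertions by induction on $|G|$, reading $c=1$ for the
second. Let $L=\Ker(\chi)$. By Proposition~\ref{prop-clifford},
$U(G,\xi)$ is a lattice for $G/L$. The normalizer of $PL/L$ is $NL/L$,
and it acts on the Brauer quotient through $\xi$. The hypothesis holds
for $DL/L$, so we may assume that $L=1$.

Suppose that Proposition~\ref{prop-clifford}(i) holds. Then
$|G:H|\leq\chi(1)$, and so $D\unlhd\bN_H(P)$. A subgroup of index at
most $\psi(1)$ in $H$ has index at most $\chi(1)$ in $G$. By
induction, $D^{[c]}\leq\Ker(\eta)$. Since $D^{[c]}\unlhd N$, we get
$D^{[c]}\leq\Ker(\eta^N)\leq\Ker(\xi)$.

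We may therefore assume that $G$ is reduced and $w(G)\leq\chi(1)$. By
Proposition~\ref{prop-reduced}, there is $Y\unlhd G$ such that
$\gdl(Y)\leq c_1$ and $G/Y\leq\Sy_m$ with $2^m\leq\chi(1)$. Applying
Proposition~\ref{prop-detect} to $G/Y$, we obtain
\[
D^{[c_2+3]}\leq N\cap PY=\bN_Y(P)P.
\]
Proposition~\ref{prop-normalizer} now yields
$D^{[c]}\leq P\leq\Ker(\xi)$, which proves the first assertion.

For the second, let $K$ be the nilpotent normal $p$-complement of the
reduced group $G$. Then $K$ has class at most $2$. For
$x\in\bC_K(P)$, the subgroup $\langle x\rangle\bZ(K)$ is abelian and
normal in $G$, and hence central. So $N/P\cong\bC_K(P)$ is abelian and
$D^{[1]}\leq P$.
\end{proof}

We now prove Theorems~\ref{main-1} and \ref{main-2}(i) in a form that
also takes fields of values into account. Let $\QQ_n$ denote the $n$th
cyclotomic field. We write $\cd^*(G)$ for the set of $p'$-degrees of
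those irreducible constituents of $(1_P)^G$ that have values in
$\QQ_{p|G|_{p'}}$. This is a subset of $\cd_{p'}(G)$.

\begin{theorem}\label{main-1-again}
We have $\gdl(N/P)\leq c\,|\cd^*(G)|$. If $G$ has a nilpotent normal
$p$-complement, then $\dl(N/P)\leq|\cd^*(G)|$.
\end{theorem}

\begin{proof}
Again read $c=1$ for the second assertion. For $\xi\in\Irr(N/P)$, let
$\mathcal X(\xi)$ be the set of constituents of $U(G,\xi)$ that have
$p'$-degree and values in $\QQ_{p|G|_{p'}}$. Their degrees lie in
$\cd^*(G)$. The character of $U(G,\xi)$ has values in
$\QQ_{|G|_{p'}}$, as $p$-permutation lattices are defined over an
unramified ring. So the Galois group of $\QQ_{p|G|}$ over
$\QQ_{p|G|_{p'}}$, which is a $p$-group, permutes the constituents and
preserves their degrees and multiplicities. Since $U(G,\xi)$ has
$p'$-rank, $\mathcal X(\xi)$ is not empty.

Let $\ell=\gdl(N/P)$. For $0\leq i<\ell$ we have $N^{[i]}\not\leq P$,
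and so we can define
\[
m_i:=\min\{\chi(1)\mid \xi\in\Irr(N/P),\
N^{[i]}\not\leq\Ker(\xi),\ \chi\in\mathcal X(\xi)\}.
\]
We claim that $m_i<m_{i+c}$ whenever $i+c<\ell$. Choose $\xi$ and
$\chi$ attaining $m_{i+c}$. By Proposition~\ref{prop-key} with
$D=N^{[i]}$, there is a subgroup $H\geq P$ with $|G:H|\leq m_{i+c}$
and $N^{[i]}\not\leq H$. The permutation lattice on the cosets of $H$
has Brauer quotient $(1_{N\cap H})^N$. This character contains $1_N$,
and it also contains some $\xi'\in\Irr(N/P)$ with
$N^{[i]}\not\leq\Ker(\xi')$. Therefore $U(G,1_N)\oplus U(G,\xi')$ is a
summand of the permutation lattice. Every member of
$\mathcal X(\xi')$ thus has degree less than $|G:H|$, which proves the
claim.

It follows that $m_0,m_c,m_{2c},\dots$ are $\lceil\ell/c\rceil$
different members of $\cd^*(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-3}]
Factoring out $\bO_{p'}(G)$ changes neither the characters of the
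principal block nor $N/P\bC_G(P)$, so we assume that $\bO_{p'}(G)=1$.
Put $F=\bF^*(G)=\bO_p(G)\bE(G)$, $Q=P\cap F$ and $M=F\bC_G(Q)$. By the
Frattini argument, $M\unlhd G$.

The subgroup $Q$ contains $\bO_p(G)$ and a noncentral element of each
component. So $\bC_G(Q)$ centralizes $\bO_p(G)$ and normalizes each
component. Its third derived subgroup induces inner automorphisms on
$\bE(G)$, and hence lies in $\bE(G)\bC_G(F)\leq F$. It follows that
$\gdl(M/\bO_p(G))\leq4$. Proposition~\ref{prop-normalizer}, applied to
$G/\bO_p(G)$, gives $\gdl(\bN_M(P)P/P)\leq4c_2$.

Since $\bC_G(P\cap M)\leq M$, the principal block is the only block of
$G$ that covers the principal block of $M$, by \cite[Theorem~9.19 and
Lemma~9.20]{Navarro} and Brauer's third main theorem. In particular it
contains $\Irr(G/M)$, and so $|\cd_{p'}(G/M)|\leq k$. Applying
Theorem~\ref{main-1} to $G/M$, we conclude that
$\gdl(N/P)\leq4c_2+ck$. So we may take $c'=c+4c_2$.
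\end{proof}

\section{Equalizing the degrees of invariant
characters}\label{section-examples}

We fix a power $r>1$ of $p$ and a prime $q\equiv1\pmod r$. Call a
$q$-group \emph{small} if it has exponent dividing $q$ and class less
than $r$. By the Lazard correspondence \cite{Lazard}, a small group is
also a Lie algebra over $\FF_q$ of the same class, and conversely.
Subgroups, normal subgroups and homomorphisms correspond to
subalgebras, ideals and homomorphisms, and the two structures have the
same lower central series and the same derived series.

\begin{proposition}\label{prop-enlarge}
Let $I$ be a small normal subgroup of a $q$-group $X$. Let $\Omega$ be
a finite $X$-set on which $I$ acts trivially, and let
$(J_\omega)_{\omega\in\Omega}$ be subgroups with
$I'\leq J_\omega\leq I$ and $J_{x\omega}=xJ_\omega x^{-1}$ for
$x\in X$. Then there are
\begin{enumerate}
\item[(i)] a $q$-group $Y\geq X$ and $\sigma\in\Aut(Y)$ with
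$\sigma^r=1$ and $\bC_Y(\sigma)=X$,
\item[(ii)] a small $\sigma$-invariant subgroup $\tilde I\unlhd Y$ and
an $X$-equivariant epimorphism $\pi:\tilde I\to I$ with
$\pi\circ\sigma=\pi$, and
\item[(iii)] a bijection $\chi\mapsto\tilde\chi$ from $\Irr(X)$ onto
the set of $\sigma$-invariant irreducible characters of $Y$,
\end{enumerate}
such that, if $\chi$ lies over $\theta\in\Irr(I)$, then $\tilde\chi$
lies over $\theta\circ\pi$ and
\[
\tilde\chi(1)=\chi(1)\,q^{\,|\{\omega\in\Omega\,\mid\,
J_\omega\not\leq\Ker(\theta)\}|}.
\]
Moreover, a group acting compatibly on $X$, $I$, $\Omega$ and
$(J_\omega)$ also acts on $Y$ and $\tilde I$, commuting with $\sigma$,
with $\pi$ and with the bijection.
\end{proposition}

\begin{proof}
Let $A=\FF_q^\Omega$ be the permutation module, with coordinates
$t_\omega$. Regarding $I$ as a Lie algebra, let $\tilde I$ be the set
of functions $f:A\to I$ of the form
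\[
f(t)=f_0+\sum_{\omega\in\Omega}t_\omega f_\omega+\sum_{j=2}^{r-1}f_j(t),
\]
where $f_0\in I$, $f_\omega\in J_\omega$, and $f_j$ is a homogeneous
polynomial of degree $j$ with coefficients in $\gamma_j(I)$. As $r<q$,
the function determines the polynomial. Since
$[\gamma_i(I),\gamma_j(I)]\leq\gamma_{i+j}(I)$ and $I'\leq J_\omega$,
the space $\tilde I$ is closed under the pointwise bracket and under
translations of the variable. Hence it is a small group under
pointwise multiplication. Put $\pi(f)=f(0)$.

The group $\Gamma=A\rtimes X$ acts on $A$ by affine maps, and it acts
on $\tilde I$ by
\[
(gf)(t)=xf(g^{-1}t)x^{-1}\qquad(g=ax,\ a\in A,\ x\in X).
\]
Since $I$ centralizes $A$, it is normal in $\Gamma$, and $i\in I$ acts
on $\tilde I$ as conjugation by the constant function $i$. The pairs
$(i^{-1},i)$ therefore form a normal subgroup of
$\tilde I\rtimes\Gamma$. Let $Y$ be the quotient by this subgroup.
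Every element of $Y$ is uniquely a product $fax$ with
$f\in\Ker(\pi)$, $a\in A$ and $x\in X$.

Choose $\epsilon\in\FF_q^\times$ of order $r$. Let $\sigma$ act
trivially on $X$, as multiplication by $\epsilon$ on $A$, and by
$(\sigma f)(t)=f(\epsilon^{-1}t)$ on $\tilde I$. This defines an
automorphism of $Y$. It has no nontrivial fixed point on $A$. It has
none on $\Ker(\pi)$ either, because only the degrees $1,\dots,r-1$
occur there. So $\bC_Y(\sigma)=X$, and we have (i) and (ii).

Let $\theta\in\Irr(I)$ and $\tilde\theta=\theta\circ\pi$. Let
$A(\theta)$ be the space of vectors $a\in A$ such that $a_\omega=0$
whenever $J_\omega\not\leq\Ker(\theta)$. An element $ax\in\Gamma$
fixes $\tilde\theta$ if and only if
\[
\theta(x^{-1}f(a)x)=\theta(f(0))\quad\text{for all }f\in\tilde I.
\]
Taking $f$ constant forces $x\in X_\theta$, and then taking
$f(t)=t_\omega j$ with $j\in J_\omega$ forces $a\in A(\theta)$.
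Conversely, if $0\neq a\in A(\theta)$, then $I'\leq\Ker(\theta)$, and
$f(a)\equiv f(0)$ modulo $\Ker(\theta)$ for all $f\in\tilde I$. It
follows that $Y_{\tilde\theta}=\tilde IA(\theta)X_\theta$, and that
\[
Y_{\tilde\theta}\longrightarrow X_\theta/\Ker(\theta),\qquad
fax\longmapsto f(0)x\Ker(\theta)
\]
is a $\sigma$-invariant epimorphism.

Given $\chi\in\Irr(X)$ over $\theta$, pull back its Clifford
correspondent along this epimorphism and induce to $Y$. By the
Clifford correspondence, the result is an irreducible character
$\tilde\chi$ over $\tilde\theta$, of degree $\chi(1)|A:A(\theta)|$. It
is $\sigma$-invariant, and it does not change if $\theta$ is replaced
by an $X$-conjugate.

Suppose that $\tilde\chi_1=\tilde\chi_2$, where $\chi_i$ lies over
$\theta_i$. Then $\tilde\theta_1$ and $\tilde\theta_2$ are conjugate
under $\Gamma$. Restricting to constant functions shows that
$\theta_1$ and $\theta_2$ are conjugate under $X$, so we may take them
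to be equal. The Clifford correspondents then coincide, and
$\chi_1=\chi_2$. Thus our map is injective. It is surjective because,
by the Glauberman correspondence \cite[Theorem~13.1]{Isaacs-book}, $Y$
has exactly $|\Irr(X)|$ irreducible characters fixed by $\sigma$. The
last assertion holds because, once $\epsilon$ is fixed, the
construction involves no choices.
\end{proof}

The factor in Proposition~\ref{prop-enlarge} is $1$ when $\theta$ is
trivial and $q^{|\Omega|}$ when $\theta$ is nonlinear. For a
nontrivial linear $\theta$ we can make it fall short of $q^{|\Omega|}$
by a prescribed amount. We use this once for each term of the derived
series.

\begin{theorem}\label{theorem-equalize}
Let $C$ be a small group of derived length $d\geq1$. Suppose that, for
$1\leq j<d$ and every nontrivial linear character $\mu$ of $C^{(j)}$,
all irreducible characters of $C$ over $\mu$ have the same degree.
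Then there is an abelian $p$-group $P$ acting on a $q$-group $K$ such
that $\bC_K(P)=C$ and the $P$-invariant irreducible characters of $K$
have exactly $d$ different degrees.
\end{theorem}

\begin{proof}
The \emph{level} of $\chi\in\Irr(C)$ is the least $i\geq0$ with
$C^{(i+1)}\leq\Ker(\chi)$. For $j=1,\dots,d$ we construct a $q$-group
$X_j$, an abelian $p$-group $P_j$ acting on it with
$\bC_{X_j}(P_j)=C$, a small $P_j$-invariant subgroup $I_j\unlhd X_j$,
and a $(C\times P_j)$-equivariant epimorphism $\rho_j:I_j\to C^{(j)}$.
We also construct integers $1=u_0<\dots<u_{j-1}$ and a bijection
$\chi\mapsto\chi_j$ from $\Irr(C)$ onto the set of $P_j$-invariant
irreducible characters of $X_j$, such that
\begin{enumerate}
\item[(a)] if $\chi$ lies over $\varphi\in\Irr(C^{(j)})$, then
$\chi_j$ lies over $\varphi\circ\rho_j$;
\item[(b)] $\chi_j(1)=u_i$ if $\chi$ has level $i<j$, and
$\chi_j(1)=u_{j-1}\chi(1)$ otherwise.
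\end{enumerate}
The theorem then follows with $K=X_d$ and $P=P_d$. We start with
$X_1=C$, $P_1=1$, $I_1=C'$ and the identity maps.

Suppose that the data are given for some $j<d$. Choose linear
characters $\mu_1,\dots,\mu_s$ of $C^{(j)}$ whose kernels represent
the $C$-classes of maximal subgroups of $C^{(j)}$. Let $q^{e_i}>1$ be
the degree of the irreducible characters of $C$ over $\mu_i$. Let
$\Omega$ be the disjoint union, over all $i$, of $e_i$ copies of the
$X_j$-conjugacy class of the subgroup $\Ker(\mu_i\circ\rho_j)$. For
$\omega\in\Omega$, let $J_\omega$ be the corresponding subgroup, which
has index $q$ in $I_j$. As $P_j$ fixes each $\mu_i\circ\rho_j$, it
acts on all these objects. Apply Proposition~\ref{prop-enlarge} with
$X=X_j$ and $I=I_j$, and put
\[
X_{j+1}=Y,\quad P_{j+1}=P_j\times\langle\sigma\rangle,\quad
I_{j+1}=(\tilde I)',\quad \chi_{j+1}=\widetilde{\chi_j},\quad
u_j=u_{j-1}q^{|\Omega|}.
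\]
Let $\rho_{j+1}$ be the restriction of $\rho_j\circ\pi$ to $I_{j+1}$.
All the requirements except (b) follow at once from
Proposition~\ref{prop-enlarge}.

To check (b), let $\chi$ lie over $\varphi\in\Irr(C^{(j)})$, and put
$\theta=\varphi\circ\rho_j$. If $\chi$ has level less than $j$, then
$\theta$ is trivial and $\chi_{j+1}(1)=\chi_j(1)$. If $\chi$ has level
greater than $j$, then $\theta$ is nonlinear. No $J_\omega$ lies in
its kernel, and so $\chi_{j+1}(1)=u_j\chi(1)$.

Suppose that $\chi$ has level $j$. Then $\varphi$ is linear of order
$q$, and $\Ker(\varphi)$ is $C$-conjugate to $\Ker(\mu_i)$ for exactly
one $i$. Linear characters with the same kernel are Galois conjugate,
so $\chi(1)=q^{e_i}$. By Glauberman's lemma
\cite[Corollary~13.9]{Isaacs-book}, two $P_j$-invariant subgroups that
are conjugate in $X_j$ are conjugate under $C$. Hence $\Ker(\theta)$
is $X_j$-conjugate to $\Ker(\mu_l\circ\rho_j)$ if and only if $l=i$.
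So exactly $e_i$ elements $\omega\in\Omega$ satisfy
$J_\omega\leq\Ker(\theta)$, and
\[
\chi_{j+1}(1)=u_{j-1}q^{e_i}q^{|\Omega|-e_i}=u_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-2}]
Part (i) is contained in Theorem~\ref{main-1-again}. If $C$, $K$ and
$P$ are as in Theorem~\ref{theorem-equalize} and $G=K\rtimes P$, then
$\bN_G(P)=C\times P$. The irreducible characters of $p'$-degree of $G$
are the extensions of the $P$-invariant irreducible characters of $K$,
all of which extend. So $|\cd_{p'}(G)|=\dl(C)$. Since a suitable prime
$q$ exists for every $r$ by Dirichlet's theorem, it only remains to
exhibit the groups $C$.

For (iii), take $r>2$ and let $C$ be the direct product of $s$
extraspecial groups of order $q^3$ and exponent $q$. If
$\mu\in\Irr(C')$ is nontrivial on exactly $t$ factors, then every
irreducible character over $\mu$ has degree $q^t$. So the hypothesis
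of Theorem~\ref{theorem-equalize} holds, with $\dl(C)=2$ and
$|\cd(C)|=s+1$.

For (ii) we use the groups of Kov\'acs and Leedham-Green \cite{KL}.
Let $n=2^d-1$, take $r>n$, and let $C$ be the Lie algebra over $\FF_q$
with basis $v_1,\dots,v_n$ and
\[
[v_i,v_l]=(l-i)v_{i+l},\quad\text{where }v_m=0\text{ for }m>n.
\]
Let $C_m$ be the ideal spanned by the $v_i$ with $i\geq m$. As $q>n$,
we have $[C_m,C_m]=C_{2m+1}$. Thus $C^{(j)}=C_{2^{j+1}-1}$, and $C$ is
a small group of derived length $d$.

Let $\chi\in\Irr(C)$ be nontrivial, let $m$ be largest with
$C_m\not\leq\Ker(\chi)$, and put $h=\lfloor(m-1)/2\rfloor$. We claim
that $\chi(1)=q^h$. Modulo $C_{m+1}$, the subgroup $C_{h+1}$ is
abelian and $v_m$ is central. So $\chi$ lies over a linear character
$\nu$ of $C_{h+1}$ with $\nu(v_m)\neq1$. If
$x\in C_i\setminus C_{i+1}$ with $i\leq h$, then $v_{m-i}\in C_{h+1}$,
and the commutator of $x$ and $v_{m-i}$ is a nontrivial power of $v_m$
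modulo $C_{m+1}$. Hence $x$ does not fix $\nu$. Therefore
$\chi=\nu^C$, and the claim follows.

If $\chi$ lies over a nontrivial linear character $\mu$ of $C^{(j)}$,
then $m$ is the largest integer with $C_m\not\leq\Ker(\mu)$. So
$\chi(1)$ depends only on $\mu$, and Theorem~\ref{theorem-equalize}
applies.
\end{proof}

\end{document}
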